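\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\CA}{\mathcal{C}_{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}
\title[Regularity in the Minkowski problem for $\alpha$-concave functions]{Regularity of the free boundary in the Minkowski problem for $\alpha$-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minkowski problem for log-concave functions, and for $\alpha$-concave functions with $-\frac1n<\alpha<0$, is a free boundary problem for a Monge--Amp\`ere equation. We prove regularity of the free boundary in all dimensions. When the spherical datum is zero and the Euclidean datum has a smooth density with a power tail, the support of the solution is either $\Rn$ or a $C^\infty$ convex body of positive curvature, according to an explicit threshold. We also characterize the data whose solutions are powers of smooth defining functions. When the spherical datum has a positive H\"older density, the support is of class $C^{2,\gamma}_+$ under a moment condition with sharp exponent. This answers a question of Falah and Rotem.
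\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and $-\frac1n<\alpha\le0$. Put $\Psi(t)=(1-\alpha t)^{1/\alpha}$ if $\alpha<0$, and $\Psi(t)=e^{-t}$ if $\alpha=0$. A function $f:\Rn\to[0,\infty)$ is \emph{$\alpha$-concave} if $f=\Psi(\varphi)$ for a convex function $\varphi$, called its \emph{base}. The value $\alpha=0$ gives the log-concave functions. We write $f\in\CA$ if $\varphi$ is lower semi-continuous and coercive, $1-\alpha\min\varphi>0$, and the support $K=\overline{\{f>0\}}$ has interior points.

The first variation of the total mass of $f$ is represented by its \emph{Euclidean} and \emph{spherical surface area measures}
\[
\mu_\alpha(f)=(\nabla\varphi)_\sharp(f^{1-\alpha}\,dX),\qquad
\nu_\alpha(f)=(\nu_K)_\sharp\big(f\,d\mathcal H^{n-1}|_{\partial K}\big),
\]
where $\nu_K$ is the Gauss map. This is due to Colesanti and Fragal\`a \cite{CF13} and Rotem \cite{Rot23} for $\alpha=0$, and to Li, Nguyen and Ye \cite{LNY25} for $\alpha<0$. The functional Minkowski problem asks for an $f$ with prescribed measures $(\mu,\nu)$.

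Weak solutions are available in considerable generality. For $\alpha=0$ and $\nu=0$ they were found by Cordero-Erausquin and Klartag \cite{CK15}; see also \cite{San16}. Falah and Rotem \cite{FR25} settled the log-concave problem for all pairs $(\mu,\nu)$, and in that case the solution is unique up to translation. For $\alpha<0$ and $\nu=0$, solutions were constructed in \cite{Kla18,HK21,LNY25}.

Suppose that $\mu$ and $\nu$ have densities $g$ and $q$, and let $\mathcal K$ be the Gauss curvature of $\partial K$. Formally, the problem is the system
\begin{equation}\label{system}
g(\nabla\varphi)\det\nabla^2\varphi=f^{1-\alpha}\ \text{ in }\inte K,\qquad
f=q(\nu_K)\,\mathcal K\ \text{ on }\partial K,
\end{equation}
in which $K$ is one of the unknowns. For convex bodies, the theorem that smooth data give smooth solutions is the work of Nirenberg \cite{Nir53}, Pogorelov \cite{Pog78}, Cheng and Yau \cite{CY76} and Caffarelli \cite{Caf90a,Caf90b}. For functions, the regularity results that we know of are interior ones. For instance, in \cite{WZ04,BB13} the measure $\mu$ has compact support and $\nu=0$, so that $K=\Rn$. The following problem was raised for $\alpha=0$ in \cite[Section 1.3]{FR25}.

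\begin{problem}\label{problem}
How regular are the weak solutions of \eqref{system}? Are they classical solutions?
\end{problem}

We first take $\nu=0$, as in \cite{CK15,LNY25}. Then no geometric information on $\partial K$ is prescribed, and a boundary can be produced only by the tail of $\mu$. We consider smooth power tails.

\begin{definition}\label{class}
Let $\beta,\eps>0$. We write $\mu\in\mathcal S(\beta,\eps)$ if $\mu$ has a positive density $g\in C^\infty(\Rn)$ and there is a positive function $G\in C^\infty(\sphere\times[0,\infty))$ such that
\begin{equation}\label{tail}
g(\theta/s)=s^{n+1+\beta}\,G(\theta,s^\eps)\qquad\text{for }\theta\in\sphere,\ s>0 .
\end{equation}
We put $\kappa=\alpha+\frac1\beta$.
\end{definition}

The condition $\beta>0$ says that $\mu$ has a finite first moment, which is necessary for solvability. Examples with $\eps=1$ are the Student distributions with finite mean and, more generally, suitable negative powers of any positive polynomial whose leading form is positive on $\sphere$. Our first main result is the following.

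\vskip2mm\noindent{\bf Theorem \ref{main-zero}.} {\em
Let $f\in\CA$ satisfy $\mu_\alpha(f)\in\mathcal S(\beta,\eps)$ and $\nu_\alpha(f)=0$.

\noindent(i) If $\kappa>0$, then $K$ is a convex body of class $C^\infty_+$. Moreover $f^\kappa\in C^1(K)$, and
\begin{equation}\label{law}
f=0,\qquad \beta\,|\nabla f^\kappa|^\beta=\kappa^\beta\,G(\nu_K,0)\,\mathcal K\qquad\text{on }\partial K .
\end{equation}
If $\eps=\beta\kappa$, then $f^\kappa\in C^\infty(K)$.

\noindent(ii) If $\kappa\le0$, then $K=\Rn$. As $t\to\infty$, suitable dilates of $\{\varphi\le t\}$ converge to the solution of the $L_{\beta+1}$ Minkowski problem with datum $G(\cdot,0)$.}
\vskip2mm

Log-concave functions always fall under (i). The last assertion of (i) has a converse. Let us call $f\in\CA$ \emph{$\kappa$-regular} if $K$ is a convex body of class $C^\infty_+$, $\nabla^2\varphi>0$ in $\inte K$, and $f^\kappa\in C^\infty(K)$ vanishes on $\partial K$ with nonzero gradient.

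\vskip2mm\noindent{\bf Theorem \ref{main-iff}.} {\em
Let $\beta>0$ and $\kappa=\alpha+\frac1\beta>0$. A measure is the Euclidean surface area measure of a $\kappa$-regular function if and only if it belongs to $\mathcal S(\beta,\beta\kappa)$ and has barycenter at the origin.}
\vskip2mm

For $\alpha=0$ this is a bijection modulo translations, by the uniqueness theorem of \cite{CK15}. It is the functional counterpart of the correspondence between $C^\infty_+$ bodies and smooth positive centered densities on the sphere.

Next let $\nu$ have a positive density. The boundary equation in \eqref{system} is then a Minkowski problem whose datum involves the trace of $f$. A priori, this trace may vanish or be discontinuous. Put
\[
p_\alpha=1+\frac{n-1}{1-(n-1)\alpha},\qquad\text{so that }p_0=n,
\]
and consider two conditions on $\mu$:
\begin{itemize}
\item[(a)] $\int|y|^p\,d\mu(y)<\infty$ for some $p>p_\alpha$;
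\item[(b)] $\mu\le C|y|^{-n-1-\beta}\,dy$ outside a compact set, for some $\beta>0$.
\end{itemize}
Under (a), the measure $\mu$ may be singular, or even discrete.

\vskip2mm\noindent{\bf Theorem \ref{main-pos}.} {\em
Let $f\in\CA$. Assume that $\nu_\alpha(f)$ has a positive H\"older continuous density $q$, and that $\mu=\mu_\alpha(f)$ satisfies (a) or (b).

\noindent(i) For some $\gamma>0$, $K$ is a convex body of class $C^{2,\gamma}_+$, and $f\in C^\gamma(K)$ is positive on $K$. If $\mu$ has a smooth positive density, then $\varphi\in C^\infty(\inte K)$ and \eqref{system} holds at every point.

\noindent(ii) If $\mu\in\mathcal S(1,1)$ and $q\in C^\infty$, then $K$ is of class $C^\infty_+$ and the graph of $\varphi$ is a compact $C^\infty$ hypersurface with boundary.}
\vskip2mm

The exponent $p_\alpha$ is sharp. For every $p<p_\alpha$, Proposition \ref{sharp} gives a solution whose two measures have smooth positive densities, with $\int|y|^pd\mu<\infty$, and whose support is not of class $C^2_+$. So smoothness of the data alone does not make weak solutions classical, while either (a) or (b) does. Theorem \ref{main-pos} applies in particular to the solutions of \cite{FR25}. We do not study the existence of weak solutions when $\alpha<0$ and $\nu\ne0$, nor the endpoint $p=p_\alpha$.

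The closest earlier results concern other equations. The free boundary of the Monge--Amp\`ere obstacle problem is $C^{1,1}$ by Savin \cite{Sav05}, and smooth by Huang, Tang and Wang \cite{HTW24}. The degenerate linear operator of Subsection \ref{sub-high} is of the type met in \cite{HTW24} and in the work of Daskalopoulos and Hamilton \cite{DH99}. Jhaveri and Savin \cite{JS22} studied optimal transport between densities that vanish on the boundaries of given domains. In Theorem \ref{main-zero} the domain is unknown, and both $\varphi$ and $\nabla\varphi$ blow up on its boundary.

We work with the support functions of the level sets of $f$. Differential inequalities for extrema over the sphere give the exact blow-up rate of $\nabla\varphi$. An affine invariant version of Krylov's boundary argument \cite{Kry83} then shows that the normalized rate is H\"older continuous, without any previous bound on the principal curvatures of $\partial K$. For Theorem \ref{main-pos}, we compare the masses that $\mu$ and $\nu$ give to the normals of a cap of $K$, and apply De Giorgi's iteration.

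\section{Preliminaries and notations}

Throughout, $m=n-1$ and $w=-\Psi'=\Psi^{1-\alpha}$; the function $w$ is decreasing. Points of $K$ are written $X=(X',X_n)$, the origin is $o$, and $|\cdot|$ denotes both the norm and the volume. Positive constants $c,C$ may depend on $f$, and $A\asymp B$ means $cB\le A\le CB$. The exponent $\gamma\in(0,1)$ may be decreased finitely many times.

For a function $h$ on $\sphere$, let $\mathcal R(h)=\nabla^2_{\sphere}h+hI$. A convex body $K$ is of class $C^{k,\gamma}_+$, $k\ge2$, if its support function satisfies $h_K\in C^{k,\gamma}$ and $\mathcal R(h_K)>0$. In that case $\det\mathcal R(h_K)=1/\mathcal K$.

\subsection{Convex functions and the Monge--Amp\`ere measure}
The Monge--Amp\`ere measure of a convex function $u$ of $k$ variables is $Mu(A)=|\partial u(A)|$. It is weakly continuous under locally uniform convergence. We call it \emph{nondegenerate} if it has a density that lies locally between positive constants. We use the following facts; see \cite{Caf90a,Caf90b,Caf91} and the books \cite{Fig17,Gut16}.

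\smallskip\noindent(M1) Let $u$ be lower semi-continuous, with $\min u=-\delta<0$, and let $U=\{u\le0\}$ be a convex body. Then $\partial u(\{u<0\})$ contains the interior of $\delta(U-U)^\circ$. This set is origin-symmetric and has volume at least $c_k\delta^k/|U|$.

\smallskip\noindent(M2) For a convex body $U$, let $U'$ be its John ellipsoid, shrunk by the factor $\frac12$ about its center. Then $|U'|\ge c_k|U|$. If $\operatorname{osc}_Uu\le\delta$, then $Mu(U')\le C_k\delta^k/|U|$.

\smallskip\noindent(M3) Let $Mu$ be nondegenerate in an open convex set $\Omega$. The contact set of a supporting affine function is a point or has no extreme points in $\Omega$. In particular it is a point if it is closed in $\R^k$: otherwise it would contain a line, and $Mu$ would vanish. So $u$ is strictly convex when $\Omega=\R^k$.

\smallskip\noindent(M4) If $u$ is strictly convex and $Mu$ is nondegenerate, then $\nabla u$ is locally H\"older continuous. If the density is in $C^{j,\gamma}$, then $u\in C^{j+2,\gamma}_{\rm loc}$. Given uniform bounds on the densities, these estimates are uniform along any sequence converging to a strictly convex function.

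\smallskip\noindent(M5) Let $Mu$ be nondegenerate on $\R^k$. Let $\ell$ be the tangent affine function at $x_0$, and put $\Sigma_r=\{u<\ell+r\}$. For small $r$ there is a linear map $A$ such that
\[
\det A=r^{k/2},\qquad B_c\subset A^{-1}(\Sigma_r-x_0)\subset B_C .
\]
Moreover $2(\Sigma_r-x_0)\subset\Sigma_{Cr}-x_0$, and $\|A\|\to0$ as $r\to0$. All of this is uniform for $x_0$ in a bounded set.

\subsection{Weak solutions and their epigraphs}

\begin{lemma}\label{exist}
Let $\mu$ be a finite measure with finite first moment and barycenter $o$, not supported in a hyperplane. Then $\mu=\mu_\alpha(f)$ for some $f\in\CA$ with $\nu_\alpha(f)=0$.
\end{lemma}

\begin{proof}
For $\alpha=0$ this is the main theorem of \cite{CK15}. Let $\alpha<0$, and first let $\mu$ be a probability measure. By \cite[Theorem 4.11 and the proof of Proposition 4.7]{LNY25}, there is a lower semi-continuous convex $u=1-\alpha\varphi\ge0$ with $0<\int u^{1/\alpha-1}<\infty$ that solves the problem, up to a possible singular measure on $\{u=0\}$.

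This set is empty. Indeed, suppose $u(X_0)=0$, and take a ball $B$ on which $u\le C$. Then $u\le C\lambda$ on $X_0+\lambda(B-X_0)$. Hence the integral is at least $c\lambda^{m+1/\alpha}$, which is unbounded as $\lambda\to0$. Finiteness of the integral also makes $u$ coercive, so $f\in\CA$. Finally, replacing $u$ by $\lambda u(\cdot/\lambda)$ multiplies $\mu_\alpha(f)$ by $\lambda^{m+1/\alpha}$, so every total mass occurs.
\end{proof}

Interior regularity follows from a standard argument; compare \cite{ADM99}.

\begin{lemma}\label{interior}
Let $f\in\CA$, and let $\mu_\alpha(f)$ have a smooth positive density $g$. Then $\nabla\varphi:\inte K\to\Rn$ is a smooth diffeomorphism.
\end{lemma}

\begin{proof}
The Legendre transform $\psi=\varphi^*$ is finite on a dense set, hence everywhere. For Borel sets $B$ we have $\int_{\partial\psi(B)}w(\varphi)=\int_Bg$. If $B$ is bounded, then $\varphi$ is bounded on $\partial\psi(B)$, since $\varphi(X)=\langle X,y\rangle-\psi(y)$ for $X\in\partial\psi(y)$. So $M\psi$ is nondegenerate. By (M3), (M4) and the equation $\det\nabla^2\psi=g/w(\langle y,\nabla\psi\rangle-\psi)$, the function $\psi$ is smooth with positive definite Hessian. The range of $\nabla\psi$ is an open subset of $K$ containing $\inte K$.
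\end{proof}

Let $f\in\CA$, $\mu=\mu_\alpha(f)$ and $o\in\inte K$. In any orthonormal coordinates, define
\[
v(x,s)=\sup_{\varphi(X)<\infty}\big\{\langle X,(x,1)\rangle-s\varphi(X)\big\},\qquad x\in\R^m,\ s\ge0,
\]
and put $v=+\infty$ for $s<0$. This is the support function of the epigraph of $\varphi$ at $(x,1,-s)$. We write $h(x)=v(x,0)=h_K(x,1)$. The subgradients of $v$ at $(x,s)$ are the vectors $(X',-t)$ such that $(X,t)$ is a point of the epigraph with outer normal $(x,1,-s)$.

For Borel sets $D\subset\{s>0\}$ we have
\begin{equation}\label{sigma}
\int_{\{(X',-t)\in\partial v(D)\}}w(t)\,dX'dt=\sigma(D):=\int_{\{y=(x,1)/s\,:\,(x,s)\in D\}}y_n\,d\mu(y).
\end{equation}
To see this, take the part of the boundary of the epigraph with normals in $D$, and project it once along $e_n$ and once along $e_{n+1}$. The ratio of the two Jacobians is $1/s=y_n$. We extend $\sigma$ by zero to $\{s=0\}$.

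The duality between sections and projections gives
\begin{equation}\label{vmin}
v_{\min}(s):=\min_xv(x,s)=\sup_{\varphi(\tau e_n)<\infty}\{\tau-s\varphi(\tau e_n)\}.
\end{equation}
If $\xi=|\xi|e_n\in\partial K$, then $\min h=|\xi|$. If also $\varphi(\xi)<\infty$, then \eqref{vmin} and lower semi-continuity give
\begin{equation}\label{vmin2}
0\le v_{\min}(s)-|\xi|+s\varphi(\xi)=o(s)\qquad\text{as }s\to0,
\end{equation}
where the inequality holds for all $s\ge0$.

\section{The Minkowski problem with zero spherical measure}

In this section $f\in\CA$, $\mu_\alpha(f)\in\mathcal S(\beta,\eps)$ and $\nu_\alpha(f)=0$. By Lemma \ref{interior}, $\varphi$ has a unique minimum point, which is interior to $K$. We take it as the origin.

Formula \eqref{tail} extends $G$ to a smooth positive function on $(\Rn\setminus\{o\})\times[0,\infty)$. In the argument of $G$, and of the functions $H,s,Q$ below, we abbreviate the vector $(x,1)$ by $x$. A change of variables gives
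\begin{equation}\label{sigma-density}
d\sigma=s^{\beta-1}G(x,s^\eps)\,dx\,ds .
\end{equation}

\subsection{The level sets}
The hypothesis $\nu_\alpha(f)=0$ says only that $f$ vanishes almost everywhere on $\partial K$. We improve this by a doubling argument in the manner of \cite{Caf91,JS22}.

\begin{lemma}\label{vanish}
The function $f$ vanishes at every point of $\partial K$.
\end{lemma}

\begin{proof}
Suppose that $\xi=|\xi|e_n\in\partial K$ and $T=\varphi(\xi)<\infty$. By \eqref{vmin2}, the function $u=v-|\xi|+Ts$ is nonnegative and vanishes at a point of $\{s=0\}$. Also $u\ge(T-\varphi(o))s-|\xi|$ and $u\ge c|x|-C-Cs$. So for $0<\delta<1$ the sets
\[
\Sigma=\{u\le\delta\},\qquad U=\{u+s\le\delta\}\subset\Sigma\cap\{s\le\delta\}
\]
are uniformly bounded convex bodies. Let $r=\max_\Sigma s$. By \eqref{vmin2}, $r/\delta\to\infty$ as $\delta\to0$.

The set $\partial v(\{s=0\})$ is a projection of the part of the epigraph above $\partial K$. It is a null set because $\nu_\alpha(f)=0$. Apply (M1) to $u+s-\delta$. Half of the symmetric set so obtained corresponds to subgradients $(X',-t)$ of $v$ with $t\le T+1$. By \eqref{sigma},
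\[
\sigma(\Sigma)\ge\sigma(U)\ge c\,\delta^n/|U| .
\]

Contracting $\Sigma$ towards a highest point shows that $|\Sigma\cap\{s\le\lambda r\}|\le n\lambda|\Sigma|$ for $0<\lambda<1$. Summing over dyadic layers in \eqref{sigma-density} gives $\sigma(\Sigma)\le Cr^{\beta-1}|\Sigma|$. By John's theorem, $s\asymp r$ on the ellipsoid $\Sigma'$. Since $w(t)\le w(\varphi(o))$ on the epigraph, (M2) yields
\[
\sigma(\Sigma)\le C\sigma(\Sigma')\le C\delta^n/|\Sigma| .
\]
Therefore $|\Sigma|\le C|U|\le C(\delta/r)|\Sigma|$, which is false for small $\delta$.
\end{proof}

For $0<z<f(o)$, the set $\{f\ge z\}$ is thus a $C^\infty_+$ body in $\inte K$. Let $H(y,z)$ be its support function. We use both $z$ and $t=\Psi^{-1}(z)$ as the level variable, and put
\[
s(y,z)=H_t=-z^{1-\alpha}H_z,\qquad Q=z^{-1/\beta}s,\qquad S=\det\mathcal R(H).
\]
At the point $\nabla_yH(y,z)$ we have $\nabla\varphi=y/s$. By Lemma \ref{interior}, $s\to0$ uniformly on $\sphere$ as $z\to0$.

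At the point $(x,s(x,z))$ we have $v=H-ts$ and $v_s=-t$, so $H$ is a partial Legendre transform of $v$. Hence $\det\nabla^2v=v_{ss}\det\nabla_x^2H$ and $v_{ss}=1/(ws_z)$. Now \eqref{sigma} and \eqref{sigma-density} give
\begin{equation}\label{level}
\det\nabla_x^2H=G(x,s^\eps)\,s^{\beta-1}s_z,\qquad S=G(\theta,s^\eps)\,s^{\beta-1}s_z .
\end{equation}
The second identity is the first one at $x=0$ with $e_n=\theta$. In particular $s_z>0$.

We shall often use the following remark. The maximum over $\theta\in\sphere$ of a smooth family of functions of one variable is locally semiconvex. At almost every point it has the same first derivative as a maximizing member, and its second derivative is no smaller. The singular part of its second derivative is nonnegative. Minima behave symmetrically. So the differential inequalities that we verify almost everywhere below may be integrated.

When $\kappa\le0$ we have $\beta\ge-1/\alpha>n$. By Chou and Wang \cite{CW06}, there is then a unique $C^2_+$ body $L$ with $h_L>0$ that solves the $L_{\beta+1}$ Minkowski problem
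\begin{equation}\label{Lp}
h_L^{-\beta}\det\mathcal R(h_L)=G(\cdot,0).
\end{equation}

\begin{proposition}\label{size}
If $\kappa>0$, then $K$ is bounded. If $\kappa\le0$, then $N(t)^{-1}\{\varphi\le t\}\to L$ as $t\to\infty$, where, for a suitable $c_0>0$,
\[
N(t)=c_0\,t^{\frac{\beta+1/\alpha}{\beta-m}}\quad(\kappa<0),\qquad N(t)=c_0(\log t)^{\frac\beta{\beta-m}}\quad(\kappa=0).
\]
\end{proposition}

\begin{proof}
If $\kappa>0$, let $L$ be the unit ball. Let $N_+(t)$ and $N_-(t)$ be the maximum and the minimum of $H/h_L$ on $\sphere$. Let $\Theta_\pm(t)$ be those of $h_L^{-\beta}\det\mathcal R(h_L)/G(\theta,s^\eps)$. By \eqref{level}, $-(s^\beta)_t=\beta wS/G$. At a maximum point of $H/h_L$ we have $S\le N_+^m\det\mathcal R(h_L)$, and at a minimum point $S\ge N_-^m\det\mathcal R(h_L)$. Since $s\to0$ uniformly, integration gives, for almost every $t$,
\begin{equation}\label{ode}
(N_+')^\beta\le\beta\int_t^\infty\Theta_+wN_+^m,\qquad (N_-')^\beta\ge\beta\int_t^\infty\Theta_-wN_-^m .
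\end{equation}
The function $H$ is positive and concave in $t$, so $N_+(\tau)\le CN_+(t)\tau/t$ for large $t$ and $\tau\ge t$. Also $\int_t^\infty w(\tau)\tau^md\tau\le C\Psi(t)t^m$. Hence, for large $t$,
\begin{equation}\label{ode2}
N_+'\le C\Psi^{1/\beta}N_+^{m/\beta},\qquad N_-'\ge c\Psi^{1/\beta}N_-^{m/\beta}.
\end{equation}

Let $\kappa>0$. As $c\le N_+\le Ct$, we get $(\log N_+)'\le C\Psi^{1/\beta}(1+t^{m/\beta-1})$. This is integrable at infinity because $\kappa>0$ and $\alpha>-1/m$. So $K$ is bounded.

Let $\kappa\le0$. Integrating \eqref{ode2} gives $N_\pm\asymp N$, and \eqref{Lp} gives $\Theta_\pm\to1$. Choose $c_0$ so that $(N')^\beta\sim\beta\int_t^\infty wN^m$. This is possible because the two sides have the same order of decay and $\beta\ne m$. Put $\lambda=\limsup N_+/N$. By \eqref{ode}, $\limsup N_+'/N'\le\lambda^{m/\beta}$. Since $N\to\infty$, it follows that $\lambda\le\lambda^{m/\beta}$, and so $\lambda\le1$. In the same way $\liminf N_-/N\ge1$.
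\end{proof}

From here until Theorem \ref{main-zero} we assume $\kappa>0$.

\begin{proposition}\label{gradient}
For small $z$ we have $Q\asymp1$ on $\sphere$. Moreover, $Mh$ is nondegenerate on $\R^m$.
\end{proposition}

\begin{proof}
Fix $z_0$ such that $s\le1$ on $\sphere\times(0,z_0]$. Let $C_0$ bound the derivative of $\log G$ in its second variable on $\sphere\times[0,1]$. We have
\begin{equation}\label{Sz}
(\log S)_z=-z^{\alpha-1}\operatorname{tr}\big(\mathcal R(H)^{-1}\mathcal R(s)\big).
\end{equation}

For the lower bound, let $\Phi(s)=\int_0^se^{-C_0\lambda^\eps}\lambda^{\beta-1}d\lambda$. By \eqref{level},
\[
\partial_z\Phi(s)=S\cdot e^{-C_0s^\eps}/G(\theta,s^\eps),
\]
and the factor multiplying $S$ is nonincreasing in $z$. At a minimum point of $s(\cdot,z)$ we have $\mathcal R(s)>0$, so $S_z<0$ by \eqref{Sz}. Thus $\min_\theta\Phi(s)$ is concave on $(0,z_0]$. Being positive, it is at least $cz$. This proves $Q\ge c$.

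For the upper bound, let $\Lambda(z)=\max_\theta s/H$. Define $R(z)$ and $\bar s(z)$ by
\[
(\log R)'=-z^{\alpha-1}\Lambda,\qquad R(z_0)=\max_\theta H(\theta,z_0),\qquad \bar s=\Lambda R .
\]
For $z\le z_0$ we have $H\le R$ and $s\le\bar s$, and $dR/dt=\bar s$.

Take a level at which $\Lambda$ is twice differentiable, and a maximizing $\theta$. There $\log R$ and $\log H(\theta,\cdot)$ have the same first and second derivatives. Consequently
\[
(\log\bar s)'=(\log s)_z>0,\qquad(\log\bar s)''\ge(\log s)_{zz},\qquad(\bar s^{\,\eps})'\ge(s^\eps)_z .
\]
At this $\theta$ we also have $\mathcal R(s)\le\Lambda\mathcal R(H)$, so \eqref{Sz} gives $(\log S)_z\ge m(\log R)'$. By \eqref{level},
\[
\big(\log(\bar s^{\,\beta})'\big)'\ge\big(\log(s^\beta)_z\big)_z\ge m(\log R)'-C_0(\bar s^{\,\eps})' .
\]
Thus $e^{C_0\bar s^{\,\eps}}R^{-m}(\bar s^{\,\beta})'$ is nondecreasing, and $(\bar s^{\,\beta})'\le CR^m$ for small $z$.

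By Proposition \ref{size}, $K$ is bounded. Since $H$ is concave in $t$ and converges uniformly to $h_K$, we have $\Lambda=o(1/t)$. So $R=O(t^\delta)$ for every $\delta>0$, and $\bar s\to0$ as $z\to0$. It follows that
\[
\bar s^{\,\beta}\le C\int_0^zR^m\le C\Psi(t)\,t^{m\delta}.
\]
For small $\delta$ this makes $dR/dt$ integrable, because $\kappa>0$. Hence $R$ is bounded, and the same inequality gives $s^\beta\le\bar s^{\,\beta}\le Cz$.

Finally, integrating \eqref{level} in $z$ gives
\begin{equation}\label{integrated}
\frac1z\int_0^z\det\nabla_x^2H(x,\zeta)\,d\zeta=\int_0^{Q(x,z)}G(x,z^{\eps/\beta}\lambda^\eps)\,\lambda^{\beta-1}d\lambda .
\end{equation}
The right side lies locally between positive constants, and the left side tends weakly to $Mh$ as $z\to0$.
\end{proof}

\subsection{H\"older continuity of the curvature}
By (M3) and (M4), $h$ is strictly convex and $C^1$. Since $H_z=-z^{\kappa-1}Q$, we have $0\le h-H\le Cz^\kappa$ locally in $x$. Let $x_0$ range over a bounded set, and take $\ell,\Sigma_r,A$ from (M5) for the function $h$. Define
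\begin{gather*}
\tilde H(x,z)=\frac{H(x_0+Ax,r^{1/\kappa}z)-\ell(x_0+Ax)}r,\qquad \tilde h=\tilde H(\cdot,0),\\
\tilde Q(x,z)=Q(x_0+Ax,r^{1/\kappa}z),\qquad\tilde s=z^{1/\beta}\tilde Q .
\end{gather*}
Then $\tilde H_z=-z^{\kappa-1}\tilde Q$. The first equation in \eqref{level} holds for $\tilde H$ and $\tilde s$, with $G$ replaced by
\[
\tilde G(x,\lambda)=G(x_0+Ax,\eta\lambda),\qquad\eta=r^{\eps/(\beta\kappa)}.
\]
By (M5), the functions $\tilde h$, and hence $\tilde H$, are locally bounded uniformly as $r\to0$.

\begin{lemma}\label{rescaled}
On each compact subset of $\R^m\times(0,\infty)$, for small $r$, all derivatives of $\tilde H$ are uniformly bounded, $\nabla_x^2\tilde H\ge cI$ and $\tilde s_z\ge c$.
\end{lemma}

\begin{proof}
Define $\tilde v$ by $\tilde v(x,\tilde s(x,z))=\tilde H(x,z)-\tilde s(x,z)\Psi^{-1}(z)$. For small $r$, it is defined, convex and uniformly bounded on any given compact convex subset of $\{s>0\}$. It satisfies
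\[
w(-\tilde v_s)\det\nabla^2\tilde v=s^{\beta-1}\tilde G(x,s^\eps),\qquad\Psi(-\tilde v_s)\asymp s^\beta .
\]
The constants in the second relation do not depend on the compact set.

Any sequence with $r\to0$ has a subsequence along which $\tilde v$ converges locally uniformly in $\{s>0\}$. The limit has nondegenerate Monge--Amp\`ere measure, and its subgradients satisfy the second relation. On a contact set of the limit the slope is fixed, so $s$ stays in a compact subinterval of $(0,\infty)$. The contact set is therefore closed in $\Rn$, and it is a point by (M3). Now (M4) gives uniform $C^{1,\gamma}$ bounds for $\tilde v$, and then bounds of all orders. The equation gives $\nabla^2\tilde v\ge cI$. The lemma follows on inverting the partial Legendre transform.
\end{proof}

Applying the lemma at the point $(0,1)$ with $r=z^\kappa$, we obtain, locally in $x$ and for small $z$,
\begin{equation}\label{a}
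a:=z^{1-1/\beta}s_z=Q/\beta+zQ_z\asymp1 .
\end{equation}
Let $(H^{ij})$ be the inverse of $\nabla_x^2H$. Differentiating the logarithm of \eqref{level} in $z$ gives
\begin{equation}\label{Qeq}
\mathcal LQ:=zQ_{zz}+bQ_z+az^{\kappa-1}H^{ij}Q_{ij}=-a\,\partial_z\log G(x,s^\eps),
\end{equation}
where $b=2+(\beta-1)zQ_z/Q$ is bounded. We regard $\mathcal L$ as a linear operator.

\begin{proposition}\label{oscillation}
Let $\omega(r)$ be the oscillation of $Q$ on $\Sigma_r\times(0,r^{1/\kappa})$. Then $\omega(r)\le Cr^\gamma$ for small $r$, uniformly for $x_0$ in a bounded set.
\end{proposition}

\begin{proof}
We work with the rescaled functions and omit the tildes. Put $\omega=\omega(r)$ and $\iota=\eps/\beta$. By \eqref{a} and \eqref{Qeq}, there is a constant $C_1$ such that, in $\Omega=\{h<1\}\times(0,1)$,
\[
|\mathcal LQ|\le C_1\eta z^{\iota-1},\qquad|\mathcal LH|\le C_1z^{\kappa-1},\qquad0\le h-H\le C_1z^\kappa .
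\]
Put $C_2=C_1/\kappa^2$ and $C_3=2C_1/\iota^2$. Fix $\delta\in(0,1)$ with $(C_1+C_2)\delta^\kappa\le\frac14$.

One of the nonnegative functions $Q-\inf_\Omega Q$ and $\sup_\Omega Q-Q$ is at least $\omega/2$ at $(0,\delta)$. Call it $V$. By Lemma \ref{rescaled} and the interior Harnack inequality,
\[
V\ge c_0\omega-C_4\eta\qquad\text{on }\{h\le\tfrac12\}\times\{\delta\},
\]
and we are free to decrease $c_0$. For small $\tau>0$, consider on $\{h\le\frac12\}\times(0,\delta]$ the barrier
\[
B=c_0\omega\big(\tfrac14-H+C_2z^\kappa\big)+C_3\eta(z^\iota-1)-C_4\eta+\tau\log z .
\]
The first bracket is at most $\frac12-h$. So $B\le V$ where $h=\frac12$ or $z=\delta$, and $B\to-\infty$ as $z\to0$.

Suppose that $V-B$ has a negative minimum. It is attained at an interior point, where
\[
z|Q_z|=z|B_z|\le C(c_0+\eta+\tau).
\]
If $c_0,r,\tau$ are small, then $b\ge1$ at this point. Hence, there, $\mathcal L\log z\ge0$ and $\mathcal Lz^j\ge j^2z^{j-1}$ for every $j>0$. This gives $\mathcal LB\ge2C_1\eta z^{\iota-1}>\mathcal LV$, which is impossible at a minimum of $V-B$.

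So $V\ge B$. Letting $\tau\to0$, we get $V\ge c_0\omega/8-C\eta$ on $\{h<\frac18\}\times(0,\delta)$. With $\vartheta=\min\{\frac18,\delta^\kappa\}$, this means
\[
\omega(\vartheta r)\le(1-c_0/8)\,\omega(r)+Cr^{\eps/(\beta\kappa)} .
\]
Iteration completes the proof.
\end{proof}

We now use $\varrho=z^\kappa$ as the level variable. Then $Q=-\kappa H_\varrho$, and \eqref{level} becomes
\begin{equation}\label{rho-eq}
\det\nabla_x^2H=G\big(x,\varrho^{\eps/(\beta\kappa)}Q^\eps\big)\,Q^{\beta-1}\big(Q/\beta+\kappa\varrho Q_\varrho\big).
\end{equation}
For a function $W(x,\varrho)$, write $\mathcal DW=(\nabla_x^2W,\,W_\varrho,\,\varrho W_{\varrho\varrho})$.

\begin{proposition}\label{C2}
Locally in $x$, the functions $\mathcal DH(\cdot,\varrho)$ are bounded in $C^\gamma$ uniformly for small $\varrho$. Moreover, $\mathcal DH$ extends continuously to $\varrho=0$, where $\varrho H_{\varrho\varrho}=0$ and $\nabla_x^2H=\nabla^2h>0$.
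\end{proposition}

\begin{proof}
Since $h$ is Lipschitz, $\Sigma_r\supset B_{cr}(x_0)$, and so $\|A^{-1}\|\le C/r$. By Proposition \ref{oscillation}, $Q$ extends continuously to $\varrho=0$. Interior Schauder estimates for \eqref{Qeq} bound the first and second derivatives of $\tilde Q$ at $(0,\frac12)$ by $C(\omega(r)+\eta)\le Cr^\gamma$. In the original variables,
\[
|\varrho Q_\varrho|\le C\varrho^\gamma,\qquad|\nabla_xQ|+|\nabla_x(\varrho Q_\varrho)|\le C\varrho^{\gamma-1}.
\]
For two points at distance at most $\varrho$, use the second estimate. For two points farther apart, use the first estimate and Proposition \ref{oscillation}. This shows that $Q(\cdot,\varrho)$ and $\varrho Q_\varrho(\cdot,\varrho)$ are bounded in $C^\gamma$.

So the right side of \eqref{rho-eq} is bounded in $C^\gamma$, and it is bounded below by \eqref{a}. As $H(\cdot,\varrho)$ converges to the strictly convex function $h$, (M4) bounds $H(\cdot,\varrho)$ in $C^{2,\gamma}$. In particular, the convergence holds in $C^2$.
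\end{proof}

\subsection{Higher regularity}\label{sub-high}
Let $[W]$ be the supremum over $\varrho$ of the $C^\gamma$ seminorm of $W(\cdot,\varrho)$. We need a Schauder estimate in the variable $x$ only. The idea of deriving such estimates from the maximum principle goes back to Brandt \cite{Bra69}.

\begin{lemma}\label{schauder}
Let $\mathcal B=\varrho\partial_\varrho^2+\kappa^{-1}\partial_\varrho$. Suppose that $W\in C^\infty(\R^m\times(0,\infty))$ vanishes outside a bounded set, that $\mathcal DW$ is bounded, and that $[\mathcal DW]<\infty$. Then
\[
[\mathcal DW]\le C(n,\kappa,\gamma)\,[\Delta_xW+\mathcal BW].
\]
\end{lemma}

\begin{proof}
Put $F=\Delta_xW+\mathcal BW$, and let $P_\tau$ be the heat semigroup in $x$. Let $Y(\varrho,\tau)$ be a third order $x$-derivative of $P_\tau W$ at a fixed $x$. Then
\[
|Y_\tau+\mathcal BY|\le|\nabla_x^3P_\tau F|\le C[F]\tau^{(\gamma-3)/2}=-M'(\tau),
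\]
where $M(\tau)=C'[F]\tau^{(\gamma-1)/2}$. Choose $j$ with $\max\{0,1-\kappa^{-1}\}<j<1$, so that $\mathcal B\varrho^j>0$. For $\delta>0$, the functions $Z=\pm Y-M+\delta\varrho^j$ satisfy $Z_\tau+\mathcal BZ>0$.

Let $W=0$ for $\varrho\ge\varrho_1$, and consider $Z$ on $[0,\varrho_1]\times[\tau_0,\infty)$ with $\tau_0>0$. The differential inequality excludes a maximum with $0<\varrho<\varrho_1$. There is no maximum at $\varrho=0$, because $Y$ is Lipschitz in $\varrho$ and $j<1$. Since $Y\to0$ uniformly as $\tau\to\infty$, we get $Z\le\delta\varrho_1^j$. Hence $|Y|\le M$.

Thus $|\nabla_xP_\tau\nabla_x^2W|\le C[F]\tau^{(\gamma-1)/2}$ for all $\tau>0$. By the heat kernel characterization of H\"older functions, $[\nabla_x^2W]\le C[F]$. Then $[\mathcal BW]\le C[F]$ as well. The remaining terms are estimated by
\[
W_\varrho(x,\varrho)=\int_0^1\lambda^{1/\kappa-1}\,\mathcal BW(x,\lambda\varrho)\,d\lambda,\qquad\varrho W_{\varrho\varrho}=\mathcal BW-\kappa^{-1}W_\varrho .\qedhere
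\]
\end{proof}

\begin{proposition}\label{smooth}
All $x$-derivatives of $H$ and $Q$ are continuous up to $\varrho=0$. If $\eps=\beta\kappa$, then $H$ is $C^\infty$ in $(x,\varrho)$ up to $\varrho=0$.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that the $x$-derivatives of $\mathcal DH$ of order at most $k$ are locally bounded in $C^\gamma$, uniformly for small $\varrho$. The case $k=0$ is Proposition \ref{C2}.

Write \eqref{rho-eq} as $\mathcal F(x,\varrho,\mathcal DH)=0$. The derivatives of $\mathcal F$ in its first and third arguments are continuous up to $\varrho=0$. Let $W$ be a difference quotient in $x$ of an $x$-derivative of $H$ of order $k$. It satisfies a linear equation $\mathcal A\cdot\mathcal DW=F$. By the induction hypothesis, $\mathcal A,F,W$ and $\nabla_xW$ are bounded in $C^\gamma$, uniformly in $\varrho$ and in the step.

Near $(x_0,0)$ and for small steps, Proposition \ref{C2} shows that $\mathcal A$ is close to the coefficient $\mathcal A_0$ of the linearization at $(x_0,0)$, namely
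\[
\mathcal A_0\cdot\mathcal DW=\det(\nabla^2h)\,h^{ij}W_{ij}+\kappa^2GQ^{\beta-1}\,\mathcal BW .
\]
After a linear change of $x$, Lemma \ref{schauder} applies to this operator.

Let $\chi=\chi_1(x)\chi_2(\varrho)$ be a cutoff supported in $\{|x-x_0|<\delta,\ \varrho<\delta\}$ and equal to $1$ on the region of half this size. Then $[\mathcal A\cdot\mathcal D(\chi W)]\le C_\delta$. Indeed, the commutator involves only $W$, $\nabla_xW$ and $\chi_2'W_\varrho$, and $H$ is smooth where $\chi_2'\neq0$. Also $\sup|\mathcal D(\chi W)|\le(2\delta)^\gamma[\mathcal D(\chi W)]$. Lemma \ref{schauder} gives
\[
[\mathcal D(\chi W)]\le C_\delta+C\big(\sup|\mathcal A-\mathcal A_0|+\delta^\gamma\big)[\mathcal D(\chi W)],
\]
with the supremum taken over $\{|x-x_0|<\delta,\ \varrho<\delta\}$. The left side is finite for each fixed step. For small $\delta$ and small steps, we absorb the last term. Letting the step tend to zero completes the induction. Continuity up to $\varrho=0$ follows by interpolation.

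If $\eps=\beta\kappa$, then \eqref{integrated} reads
\[
\int_0^1\det\nabla_x^2H(x,\lambda^\kappa\varrho)\,d\lambda=\int_0^{Q}G(x,\varrho\lambda^\eps)\lambda^{\beta-1}d\lambda .
\]
The right side is a smooth function of $x$, $\varrho\ge0$ and $Q>0$, with positive derivative in $Q$. Suppose that $\partial_\varrho^jH$ and all its $x$-derivatives are continuous up to $\varrho=0$ for $j\le l$. Then the left side has the same property. By the implicit function theorem, so does $Q=-\kappa H_\varrho$. This is the assertion for $l+1$.
\end{proof}

We can now prove the two main theorems of this section.

\begin{theorem}\label{main-zero}
Let $f\in\CA$ satisfy $\mu_\alpha(f)\in\mathcal S(\beta,\eps)$ and $\nu_\alpha(f)=0$.

\noindent(i) If $\kappa>0$, then $K$ is a convex body of class $C^\infty_+$, $f^\kappa\in C^1(K)$, and \eqref{law} holds. If $\eps=\beta\kappa$, then $f^\kappa\in C^\infty(K)$.

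\noindent(ii) If $\kappa\le0$, then $K=\Rn$, and $N(t)^{-1}\{\varphi\le t\}$ converges to the solution $L$ of \eqref{Lp}.
\end{theorem}

\begin{proof}
Part (ii) is contained in Proposition \ref{size}. Let $\kappa>0$. Since the coordinates were arbitrary, Propositions \ref{size}, \ref{C2} and \ref{smooth} show that $K$ is a body of class $C^\infty_+$.

For small $\varrho_0$, the map $(\theta,\varrho)\mapsto\nabla_yH(\theta,\varrho)$ is a continuous bijection from $\sphere\times[0,\varrho_0]$ onto $\{X\in K:f(X)^\kappa\le\varrho_0\}$. Hence it is a homeomorphism. At the image point, for $\varrho>0$,
\[
f^\kappa=\varrho,\qquad\nabla f^\kappa=\theta/H_\varrho=-\kappa\theta/Q .
\]
So $f^\kappa\in C^1(K)$. At $\varrho=0$, equation \eqref{rho-eq} says that $1/\mathcal K=G(\theta,0)Q^\beta/\beta$, which gives \eqref{law}. If $\eps=\beta\kappa$, the same map is smooth up to $\varrho=0$, with Jacobian $\pm SH_\varrho\ne0$. Its inverse is then smooth, and $f^\kappa$ is a component of the inverse.
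\end{proof}

\begin{theorem}\label{main-iff}
Let $\beta>0$ and $\kappa=\alpha+\frac1\beta>0$. A measure is the Euclidean surface area measure of a $\kappa$-regular function if and only if it belongs to $\mathcal S(\beta,\beta\kappa)$ and has barycenter at the origin.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemmas \ref{exist} and \ref{interior} and Theorem \ref{main-zero}.

Conversely, let $f$ be $\kappa$-regular, and put $\varrho=f^\kappa$ and $\eps=\beta\kappa$. Then $\nabla\varphi=-\kappa^{-1}\varrho^{-1/\eps}\nabla\varrho$ blows up on $\partial K$. So $\nabla\varphi$ is a diffeomorphism of $\inte K$ onto $\Rn$, and $\mu_\alpha(f)$ has a smooth positive density. Its barycenter is $o$ because $\int_K\nabla f=0$.

Define $G$ for $s>0$ by \eqref{tail}. The functions $\theta=-\nabla\varrho/|\nabla\varrho|$ and $\varrho$ are smooth coordinates on $K$ near $\partial K$. In them, $H=\langle X,\theta\rangle$ and $Q=\kappa/|\nabla\varrho|$ are smooth. Since $s^\eps=\varrho Q^\eps$, the pair $(\theta,s^\eps)$ is another smooth coordinate system. The computation leading to \eqref{level} gives
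\[
G(\theta,s^\eps)=S\,Q^{1-\beta}\big(Q/\beta+\kappa\varrho Q_\varrho\big)^{-1},
\]
which is smooth and positive up to $\varrho=0$.
\end{proof}

\section{The Minkowski problem with positive spherical measure}

Until Proposition \ref{sharp}, we assume that $f\in\CA$, that $\nu_\alpha(f)$ has a positive H\"older continuous density $q$, and that $\mu=\mu_\alpha(f)$ satisfies (a) or (b). The normals of an unbounded convex set lie in a closed hemisphere, so $K$ is bounded. We take $o\in\inte K$. The constants below do not depend on the orthonormal coordinates.

\subsection{Positivity and continuity up to the boundary}
Let $\hat f(X')$ be the value of $f$ at the highest point of $K$ above $X'$. Projecting $\partial K$ along $e_n$ gives, for Borel sets $A\subset\R^m$,
\begin{equation}\label{nu-chart}
\int_{\partial h(A)}\hat f\,dX'=\int_A\hat q\,dx,\qquad\hat q(x)=|(x,1)|^{-n-1}\,q\Big(\frac{(x,1)}{|(x,1)|}\Big).
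\end{equation}
For $A$ in a fixed ball and small $r$, the definition of $\sigma$ gives
\begin{equation}\label{tail-sigma}
\sigma(A\times(0,r])\le Cr^{p-1}\ \text{ under (a)},\qquad\sigma(A\times(0,r])\le Cr^\beta|A|\ \text{ under (b)}.
\end{equation}
Since $m|\alpha|<1$, we have $p_\alpha-1>m/2$ and $|\alpha|(p_\alpha-1)<\frac12$. Under (a), we decrease $p$ so that $|\alpha|(p-1)\le\frac12$.

\begin{proposition}\label{bounded}
The base $\varphi$ is bounded on $K$.
\end{proposition}

\begin{proof}
Let $E_t=\{\varphi\le t\}$ and $H(x,t)=h_{E_t}(x,1)$. The latter is concave in $t$. Let $\delta(t)$ be the least $\delta\ge0$ such that $(1-\delta)K\subset E_t$. It is nonincreasing and tends to $0$, and we must show that it vanishes for some finite $t$.

Fix a large $T$, and put $Z=\Psi(T)$ and $l=1-\alpha T=Z^\alpha\ge1$. On $[T,T+2l]$ we have $w\asymp Z/l$, with constants independent of $T$. Let $t_j=T+(1-2^{-j})l$ and $\delta_j=\delta(t_j)$. We claim that there are $\iota,C>0$, independent of $T$ and $j$, such that
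\begin{equation}\label{degiorgi}
\delta_{j+1}\le C(2^j\delta_j)^{1+\iota}\qquad\text{whenever $2^j\delta_j$ is small.}
\end{equation}
Granting this, take $T$ so large that $\delta_0$ is small. Induction gives $\delta_j\le2^{-j(1+1/\iota)}\delta_0$. Hence $\delta(T+l)=0$, as required.

To prove \eqref{degiorgi}, write $t=t_{j+1}$, $\delta=\delta_{j+1}$ and $D=2^j\delta_j\ge\delta$, and assume $\delta>0$. Choose $\xi\in\partial K$ with $(1-\delta)\xi\in\partial E_t$, and coordinates in which $\xi=|\xi|e_n$. Then $\min H(\cdot,t)=(1-\delta)|\xi|$. The convex body
\[
A=\{x:H(x,t)\le|\xi|\}
\]
lies in a fixed ball and contains a ball of radius $c\delta$. On $A$ we have $|\xi|\le h\le|\xi|/(1-\delta)$. In the interior of $A$ we have $H(\cdot,t)<h$, so the corresponding points of $\partial K$ lie outside $E_t$ and satisfy $f\le Z$. By \eqref{nu-chart} and (M2), $c|A|\le Z\,Mh(A')\le CZ\delta^m/|A|$. Therefore
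\begin{equation}\label{cap}
|A|\le C(Z\delta^m)^{1/2},\qquad\delta^m\le CZ .
\end{equation}

For $x\in A$ and $\tau\ge t$, every supergradient of $H(x,\cdot)$ at $\tau$ is at most
\[
\frac{h(x)-H(x,t_j)}{t-t_j}\le r:=\frac{C_0D}l .
\]
So $\min H(\cdot,\tau)\le(1-\delta/2)|\xi|$ for $t\le\tau\le t+cl\delta/D$. For such $\tau$, let $A_\tau=\{H(\cdot,\tau)<|\xi|\}\subset A$. By (M1), the subgradients of $H(\cdot,\tau)$ on $A_\tau$ fill a set of volume at least $c\delta^m/|A|$.

Let $X'$ be such a subgradient at $x\in A_\tau$. It is the projection of a point $X\in E_\tau$ with outer normal $(x,1)$. Let $s$ be a supergradient of $H(x,\cdot)$ at $\tau$. Then $s\le r$, and $s>0$ because $H(x,\tau)<h(x)$. The vector $(x,1,-s)$ is an outer normal to the epigraph at $(X,\tau)$, so $(X',-\tau)\in\partial v(A\times(0,r])$. Integrating over $\tau$ in \eqref{sigma}, we obtain
\begin{equation}\label{cap2}
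\sigma(A\times(0,r])\ge\frac{c\,Z\,\delta^{m+1}}{D\,|A|}.
\end{equation}

Under (b), the estimates \eqref{tail-sigma}, \eqref{cap} and \eqref{cap2} give $\delta\le CD^{1+\beta}$. Under (a), they give
\[
Z^{\frac12+\alpha(p-1)}\,\delta^{1+\frac m2}\le CD^p .
\]
The exponent of $Z$ is nonnegative and $Z\ge c\delta^m$, so $\delta^{\,n+\alpha m(p-1)}\le CD^p$. The inequality $p>n+\alpha m(p-1)$ is equivalent to $p>p_\alpha$. This proves \eqref{degiorgi}.
\end{proof}

Thus $f\asymp1$ on $K$, and $Mh$ is nondegenerate by \eqref{nu-chart}.

\begin{proposition}\label{holder}
The base $\varphi$ is H\"older continuous on $K$.
\end{proposition}

\begin{proof}
Let $\xi=|\xi|e_n\in\partial K$, and put $b(s)=(v_{\min}(s)-|\xi|)/s$. This function is bounded and nondecreasing, and $b(0^+)=-\varphi(\xi)$ by \eqref{vmin2}.

Let $r$ be small, and suppose that $b(r)>b(r/2)$. The function $u=v-|\xi|-b(r)s$ has minimum at most $-\frac r2(b(r)-b(r/2))$, and it is nonnegative on $\{s=0\}$. Since $v\ge h-Cs$,
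\[
\{u\le0\}\subset\Sigma\times[0,r],\qquad\text{where }\Sigma=\{h\le|\xi|+Cr\}.
\]
By (M2) and the nondegeneracy of $Mh$, we have $|\Sigma|\le Cr^{m/2}$. By Proposition \ref{bounded}, the weight in \eqref{sigma} is bounded below. So (M1) gives
\[
\big(b(r)-b(r/2)\big)^n\le Cr^{-m/2}\,\sigma(\Sigma\times(0,r]).
\]
The right side is at most $Cr^{p-1-m/2}$ under (a), and at most $Cr^\beta$ under (b). Both exponents are positive. Summing over dyadic scales, we find $\iota>0$ such that $b(s)\le-\varphi(\xi)+Cs^\iota$. Taking $\tau=(1-\delta)|\xi|$ and $s=\sqrt\delta$ in \eqref{vmin}, we get
\[
\varphi(\xi)-\varphi((1-\delta)\xi)\le C\delta^\gamma\qquad\text{for small }\delta>0 .
\]

By convexity along rays, the same inequality holds with any $X\in K$ in place of $\xi$. Let $\varphi$ be bounded on the ball $\overline B_{r_0}\subset K$. For nearby $X,Y\in K$, put $\delta=|X-Y|/r_0$. Then $(1-\delta)X=(1-\delta)Y+\delta Y_0$ with $|Y_0|\le r_0$. Hence
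\[
\varphi(X)\le\varphi((1-\delta)X)+C\delta^\gamma\le\varphi(Y)+C\delta^\gamma.\qedhere
\]
\end{proof}

\subsection{Classical solutions and the sharp exponent}
We shall use the boundary estimate of Savin \cite[Theorem 1.1 and Section 7]{Sav13}. Let $u$ be convex and continuous on the closure of a bounded convex domain $\Omega$, and let $F=\det\nabla^2u$ lie between positive constants. At a point of $\partial\Omega$, suppose that $F$ is pointwise $C^\gamma$, that $\partial\Omega$ and $u|_{\partial\Omega}$ are pointwise $C^{2,\gamma}$, and that $u|_{\partial\Omega}$ separates quadratically from the tangent plane of $u$. Then $u$ is pointwise $C^{2,\gamma}$ there, with a bound depending only on these data.

\begin{theorem}\label{main-pos}
Let $f\in\CA$. Assume that $\nu_\alpha(f)$ has a positive H\"older continuous density $q$, and that $\mu=\mu_\alpha(f)$ satisfies (a) or (b).

\noindent(i) For some $\gamma>0$, $K$ is a convex body of class $C^{2,\gamma}_+$, and $f\in C^\gamma(K)$ is positive on $K$. If $\mu$ has a smooth positive density, then $\varphi\in C^\infty(\inte K)$ and \eqref{system} holds at every point.

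\noindent(ii) If $\mu\in\mathcal S(1,1)$ and $q\in C^\infty$, then $K$ is of class $C^\infty_+$ and the graph of $\varphi$ is a compact $C^\infty$ hypersurface with boundary.
\end{theorem}

\begin{proof}
(i) By (M3) and (M4), $h$ is strictly convex and locally $C^{1,\gamma}$. So the point $\xi(x)=\nabla h_K(x,1)\in\partial K$ is a locally H\"older function of $x$. By \eqref{nu-chart},
\begin{equation}\label{bdry}
\det\nabla^2h=\hat q(x)/f(\xi(x)).
\end{equation}
The right side is positive and H\"older continuous by Propositions \ref{bounded} and \ref{holder}. Now (M4) and Lemma \ref{interior} give (i).

(ii) In $\{s>0\}$, the function $v$ is smooth and strictly convex, and
\begin{equation}\label{bulk}
\det\nabla^2v=F:=G(x,s)/w(-v_s).
\end{equation}
Here $-v_s=\varphi(X)$, where $X$ attains the supremum defining $v(x,s)$. Since $\varphi$ is bounded on $K$, we have $\langle X,(x,1)\rangle\ge h(x)-Cs$. As $K$ is of class $C^2_+$, this implies $|X-\xi(x)|\le C\sqrt s$. So $v_s(x,0)=-\varphi(\xi(x))$, and $F$ is pointwise $C^\gamma$ on $\{s=0\}$, locally uniformly.

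Consider $v$ on a half-ball. At the points of a smaller concentric disc of the flat part, the quadratic separation holds uniformly, because $\nabla^2h>0$ and $v$ is strictly convex. By Savin's estimate, $v$ is uniformly pointwise $C^{2,\gamma}$ at these points $(x_0,0)$.

Subtract the tangent plane at $(x_0,0)$, and consider $r^{-2}v(x_0+rx,rs)$ near the point $(0,1)$. It differs by $O(r^\gamma)$ from a uniformly convex quadratic whose Hessian has determinant $F(x_0,0)$. By (M4) and \eqref{bulk} it has uniform interior estimates, and its Monge--Amp\`ere density is $F(x_0,0)+O(r)$ in $C^1$. Linear Schauder estimates make the difference $O(r^\gamma)$ in $C^{2,\gamma}$. Together with the boundary expansions, this shows that $v\in C^{2,\gamma}$ up to $\{s=0\}$.

Suppose now that $v\in C^{k,\gamma}$ up to $\{s=0\}$, with $k\ge2$. Then $f(\xi(x))=\Psi(-v_s(x,0))$ is of class $C^{k-1,\gamma}$, so $h\in C^{k+1,\gamma}$ by \eqref{bdry}. Equation \eqref{bulk} is uniformly elliptic, with right side in $C^{k-1,\gamma}$ and Dirichlet datum $h$. Boundary Schauder theory gives $v\in C^{k+1,\gamma}$.

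Hence the support function of the epigraph is smooth on the closed lower hemisphere, with positive radii of curvature. Its gradient embeds this hemisphere onto the graph of $\varphi$.
\end{proof}

It remains to show that $p_\alpha$ cannot be replaced by a smaller number.

\begin{proposition}\label{sharp}
Let $1\le p<p_\alpha$. There is $f\in\CA$ such that $\mu_\alpha(f)$ and $\nu_\alpha(f)$ have smooth positive densities and $\mu_\alpha(f)$ has a finite $p$-th moment, while $f$ vanishes at a point of $\partial K$ and $h_K\notin C^2(\sphere)$.
\end{proposition}

\begin{proof}
Let $k\ge4$ be even. Take a smooth convex body $K\subset\{X_n\ge0\}$ whose boundary is the graph $X_n=|X'|^k$ near $o$ and is positively curved away from $o$. Then $h_K$ is not $C^2$ at $-e_n$.

Put $j=m(1-2/k)$, and let $f_0=X_n^j$ on $K$ and $f_0=0$ elsewhere. Its base $\varphi_0$ is convex, and $f_0\in\CA$. Near $o$, the Gauss curvature at the point with normal $\theta$ is
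\[
\mathcal K=k^m(k-1)\,X_n^j\,|\theta_n|^{n+1}.
\]
So the density $f_0/\mathcal K$ of $\nu_\alpha(f_0)$ is smooth and positive on the whole sphere.

Since $|\nabla\varphi_0|=jX_n^{\alpha j-1}$, the $p$-th moment of $\mu_\alpha(f_0)$ is finite if and only if
\[
\int_0^1\tau^{\,p(\alpha j-1)+j(1-\alpha)+m/k}\,d\tau<\infty,\qquad\text{that is,}\qquad p-1<\frac{j+m/k}{1-\alpha j}.
\]
The last fraction tends to $p_\alpha-1$ as $k\to\infty$. Fix $k$ so that the inequality holds.

We now modify $f_0$ in the interior. Take a convex $\chi\in C^\infty(K)$ with $\chi=0$ and $\nabla\chi\ne0$ on $\partial K$, and with $-e^{-2}<\chi<0$ and $\nabla^2\chi>0$ in $\inte K$. To construct it, start with a smooth convex defining function $\chi_0$ of $K$, and choose $C>\max_K|X|^2$. Then sum, with rapidly decreasing positive weights, regularized maxima of $\chi_0$ and $(|X|^2-C)/i$ for $i=1,2,\dots$.

For small $\delta>0$, put $\varphi=\varphi_0+\delta\chi\log(1/|\chi|)$ on $K$, and let $f=\Psi(\varphi)$. The added term is convex and vanishes on $\partial K$. So $f\in\CA$, $f(o)=0$ and $\nu_\alpha(f)=\nu_\alpha(f_0)$. The added term also has positive definite Hessian in $\inte K$ and infinite normal derivative on $\partial K$. Hence $\nabla\varphi$ is a diffeomorphism of $\inte K$ onto $\Rn$, and $\mu_\alpha(f)$ has a smooth positive density. Finally, $f\asymp f_0$ and $|\nabla\varphi|\le|\nabla\varphi_0|+C\log(1/|\chi|)$, so the $p$-th moment remains finite.
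\end{proof}

For $\alpha=0$ the solution is unique up to translation \cite{FR25}. The smooth positive data of Proposition \ref{sharp} therefore admit no solution whose support is of class $C^2_+$.

\end{document}
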